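# A short proof of pointwise efficiency for drift estimation from discrete data in ergodic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Galtchouk and Pergamenshchikov that a truncated sequential kernel estimator of the drift of a discretely observed diffusion attains the sharp pointwise minimax constant. All the required ergodic properties follow from one exponential inequality, which is derived directly for the sampled process from the spectral theorem and the Cauchy–Schwarz inequality. A larger sampling step is allowed. A condition on the size of the pilot sample, tacit in the original statement, is made explicit and shown to be necessary up to a logarithmic factor.

*Keywords:* concentration inequality; discrete data; drift estimation; ergodic diffusion; sequential procedure; sharp minimax constant

## 1. Introduction

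Let $(y_t)$ solve the scalar equation
$$
dy_t=S(y_t)\,dt+\sigma(y_t)\,dW_t, \tag{1.1}
$$
where $(W_t,\mathcal F_t)_{t\ge0}$ is a Wiener process, $y_0$ is a fixed number and the pair $\vartheta=(S,\sigma)$ is unknown. The value $S(x_0)$ is to be estimated from the sample
$$
(y_{t_j})_{0\le j\le N},\qquad t_j=j\delta,\quad N=[T/\delta],
$$
where $T\to\infty$ and $\delta=\delta_T\to0$.

Sequential estimators for (1.1) stop the observations when a random denominator reaches a prescribed level; see [15] for the parametric theory. A kernel version was proposed in [4]. Its efficiency for continuous observations was proved in [6], over the weak Hölder classes of [5]. Galtchouk and Pergamenshchikov [9] then proved efficiency for discrete data and unknown $\sigma$. That theorem is the subject of this paper, and we know of no other proof of it.

The upper bound in [9] rests on two companion papers. In [8], geometric ergodicity is established uniformly in $\vartheta$ by Lyapunov functions, renewal theory and coupling. In [7], this is combined with a continuous time concentration inequality, a Burkholder inequality for dependent variables and a smoothing of the indicator kernel. The result is a concentration inequality for the sampled process. The same passage from continuous to discrete time is used in [1]. The lower bound in [9] is reduced to a theorem of [6].

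None of these results is needed here. The diffusion is reversible, so an exponential moment of a sum over the sample is controlled by the norm of one self-adjoint operator. In dimension one, this norm can be bounded in a few lines. The resulting inequality requires no smoothness of the kernel and no relation between the window and the step. It handles the pilot estimator, the truncation, the bias and the Fisher information in the lower bound.

Bounding exponential moments by operator norms is a known method: see Wu [16] and Lezaud [14], and [12, 17] for Markov chains. Closest to our argument is the work of Gao, Guillin and Wu [10]. They observed, in continuous time, that a one-dimensional Sobolev inequality gives a Bernstein bound in terms of the $L^1$ norm of the observable. We carry this idea over to an arbitrary sampling step and a fixed initial point.

Sections 2 and 3 recall the class and the procedure of [9]. Section 4 states the exponential inequality and Section 5 the efficiency theorems, which are proved in Section 6. The Appendix proves the inequality and shows that the condition on the pilot sample cannot be dropped.

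## 2. Functional class

Fix $x_*\ge|x_0|+1$, $M>0$, $L>1$ and $0<\sigma_{\min}\le\sigma_{\max}$. The class $\Sigma_{L,M}$ consists of the functions $S\in C^1(\mathbb R)$ with
$$
|S|+|\dot S|\le M\ \text{ on }\{|x|\le x_*\},\qquad -L\le\dot S\le-1/L\ \text{ on }\{|x|\ge x_*\}.
$$
The class $\mathcal V$ consists of the functions $\sigma\in C^2(\mathbb R)$ with $|\sigma|\ge\sigma_{\min}$ and $|\sigma|,|\dot\sigma|,|\ddot\sigma|\le\sigma_{\max}$. The letters $c,C$ denote positive constants depending only on these parameters and on $x_0,y_0$.

For $1<\beta<2$ and $0<\gamma<1$, put
$$
h=T^{-1/(2\beta+1)},\qquad \varphi_T=h^{-\beta}=\sqrt{Th},\qquad \varepsilon_T=(\ln T)^{-1-\gamma},
$$
$$
\Omega_h(S)=\int_{-1}^1\big(S(x_0+hz)-S(x_0)\big)\,dz .
$$
Fix $S_0\in\Sigma_{L,M/2}$ with $\Omega_h(S_0)=o(h^\beta)$. The parameter set $\Theta_\beta\subset\Sigma_{L,M}\times\mathcal V$ consists of the pairs $(S_0+D,\sigma)$ such that $\sigma\in\mathcal V$, $D\in C^1(\mathbb R)$ and
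$$
|D|+|\dot D|\le M/2,\qquad D=0\ \text{ on }\{|x|\ge x_*\},\qquad |\Omega_h(D)|\le\varepsilon_Th^\beta .
$$
Thus $\Omega_h(S)=o(h^\beta)$ uniformly on $\Theta_\beta$. The risk of an estimator $\widetilde S_T$ is
$$
\mathcal R_\vartheta(\widetilde S_T)=\mathbf E_\vartheta|\widetilde S_T-S(x_0)|.
$$

For $\vartheta\in\Sigma_{L,M}\times\mathcal V$, the invariant density $q=q_\vartheta$ is given by
$$
q(x)\ \propto\ \sigma^{-2}(x)\exp\Big(2\int_0^x S(v)\sigma^{-2}(v)\,dv\Big). \tag{2.1}
$$
We write $F$ for its distribution function and $\mathbf m(f)=\int fq\,dx$.

Let $\Lambda=[-a,a]$ with $a=|y_0|+x_*+L(M+1)$. The exponent in (2.1) and its derivative are uniformly bounded on $\Lambda$. For $|x|\ge a$ we have $S(x)\operatorname{sign}x\le-1$, and hence $q(x+v\operatorname{sign}x)\le Ce^{-cv}q(x)$ for $v\ge0$. Integration in $v$ bounds both the normalizing constant and the tails of $F$. Therefore, for all $x\in\Lambda$ and $z\in\mathbb R$,
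$$
c\le q(x)\le C,\qquad |\dot q(x)|\le C,\qquad |F(z)-\mathbf 1_{\{z>x\}}|\le Cq(z). \tag{2.2}
$$

## 3. Sequential procedure

Write $\chi_r=\mathbf 1_{[x_0-r,\,x_0+r]}$. For $T\ge3$ and a fixed $\gamma_0\in(2/3,1)$, set
$$
N_0=[N^{\gamma_0}],\qquad N_1=N-N_0,\qquad \upsilon=(\ln T)^{-a_0},\qquad a_0=\frac{\sqrt{1+\gamma}-1}{10}.
$$
The pilot estimator of $q(x_0)$, with bandwidth $\varsigma=\varsigma_T$, is
$$
\widehat q=\frac1{2(N_0-1)\varsigma}\sum_{j=0}^{N_0-1}\chi_\varsigma(y_{t_j}).
$$
Let $\widetilde q$ be its projection onto $[\upsilon^{1/2},\upsilon^{-1/2}]$. The threshold is
$$
H=hN_1(2\widetilde q-\upsilon)\ \ge\ H_*:=hN_1\sqrt\upsilon .
$$
For $N_0\le j\le N$, define the counts and the weights
$$
Z_j=\sum_{i=N_0}^{j}\chi_h(y_{t_{i-1}}),\qquad w_j=\frac{\min(Z_j,H)-\min(Z_{j-1},H)}{H},
$$
with $Z_{N_0-1}=0$. The estimator of [9] can then be written as
$$
S^*_T=\frac{\mathbf 1_\Gamma}{\delta}\sum_{j=N_0}^Nw_j\,(y_{t_j}-y_{t_{j-1}}),\qquad \Gamma=\{Z_N\ge H\}. \tag{3.1}
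$$
Indeed, on $\Gamma$ let $\varpi$ be the first index with $Z_\varpi\ge H$. Then $Hw_j$ equals $\chi_h(y_{t_{j-1}})$ for $j<\varpi$ and vanishes for $j>\varpi$. The remaining value $\varkappa=Hw_\varpi\in(0,1]$ is the correction coefficient of [2, 9].

Each $w_j$ is $\mathcal F_{t_{j-1}}$-measurable, and
$$
0\le w_j\le\frac{\chi_h(y_{t_{j-1}})}H,\qquad \sum_jw_j\le1,\qquad \sum_jw_j=1\ \text{ on }\Gamma. \tag{3.2}
$$

We use two conditions as $T\to\infty$:
$$
\delta\varphi_T^2\to0,\qquad \varsigma/\upsilon\to0, \tag{C1}
$$
$$
\upsilon^2N_0\min(\delta,\varsigma)/\ln T\to\infty . \tag{C2}
$$

**Remark 3.1.** The assumptions printed in [9] are $\delta=O(\varepsilon_T/T)$ and $\varsigma=o(T^{-\gamma_0/2})$. They are stronger than (C1). Read literally, they impose no lower bound on $\delta$ or $\varsigma$, so the pilot window may contain no observation at all. The procedure is then not efficient (Proposition 5.4), and a condition such as (C2) is unavoidable.

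In [9], lower bounds enter through the concentration theorem used in the proof. That theorem is stated for windows at least $T^{-1/2}$ and for $\delta=1/((T+1)l_T)$ with $\ln T\ll l_T\ll T^{1/2}$. Condition (C2) covers this range and much more. Under the printed assumptions, it holds whenever $\delta\ge T^{-2}$ and $\varsigma\ge T^{-4/3}$. Indeed, $N_0\delta$ and $N_0\varsigma$ are then at least of the orders $T^{3\gamma_0-2}$ and $T^{2\gamma_0-4/3}$.

## 4. Nonasymptotic estimation

For a bounded Borel function $f$, put
$$
\mathbf D_k(f)=\sum_{j=1}^k\big(f(y_{t_j})-\mathbf m(f)\big),\qquad \mathbf D_0(f)=0 .
$$

**Proposition 4.1.** *Let $\vartheta\in\Sigma_{L,M}\times\mathcal V$, $n\ge1$ and $\delta,r,\eta\in(0,1]$. For every Borel function $f$ with $|f|\le\chi_r$,*
$$
\mathbf P_\vartheta\Big(\max_{k\le n}|\mathbf D_k(f)|>\eta nr\Big)\le Cn\,\delta^{-1/4}\exp\big(-c\,\eta^2n\min(\delta,r)\big).
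$$

The proof is in Appendix A.1.

**Remark 4.1.** The exponent involves the smaller of the elapsed time $n\delta$ and the order $nr$ of the number of visits to the window. A Bernstein inequality based on a spectral gap of order $\delta$, as in [12, 17], would give only $\eta^2n\delta r$. This is too small for narrow pilot windows.

## 5. Asymptotic efficiency

Let $\xi$ be a standard Gaussian variable, and put
$$
\mathcal I_\vartheta=2q_\vartheta(x_0)/\sigma^2(x_0).
$$
The infima below run over all measurable functions of the whole path $(y_t)_{0\le t\le T}$. The next three theorems correspond to Theorems 5.1–5.3 of [9].

**Theorem 5.1.** *The minimax risk satisfies*
$$
\liminf_{T\to\infty}\ \varphi_T\inf_{\widetilde S_T}\sup_{\vartheta\in\Theta_\beta}\sqrt{\mathcal I_\vartheta}\,\mathcal R_\vartheta(\widetilde S_T)\ge\mathbf E|\xi| . \tag{5.1}
$$

**Theorem 5.2.** *Under* (C1) *and* (C2),
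$$
\lim_{T\to\infty}\ \sup_{\vartheta\in\Theta_\beta}\Big|\varphi_T\sqrt{\mathcal I_\vartheta}\,\mathcal R_\vartheta(S_T^*)-\mathbf E|\xi|\Big|=0 .
$$

Together they give the efficiency of (3.1).

**Theorem 5.3.** *Under* (C1) *and* (C2),
$$
\lim_{T\to\infty}\varphi_T\sup_{\vartheta\in\Theta_\beta}\sqrt{\mathcal I_\vartheta}\,\mathcal R_\vartheta(S^*_T)
=\lim_{T\to\infty}\varphi_T\inf_{\widetilde S_T}\sup_{\vartheta\in\Theta_\beta}\sqrt{\mathcal I_\vartheta}\,\mathcal R_\vartheta(\widetilde S_T)=\sqrt{2/\pi}.
$$

The following statement is not used in proving these theorems. It shows that (C2) can be weakened by at most a logarithmic factor.

**Proposition 5.4.** *Suppose that $y_0\ne x_0$, that* (C1) *holds and that $\delta\ge T^{-p}$ for some $p$. If $N_0\min(\delta,\varsigma)\to0$, then $\varphi_T\mathcal R_\vartheta(S_T^*)\to\infty$ at $\vartheta=(S_0,\sigma_{\min})$.*

For example, this happens when $\delta=\varepsilon_T/T$ and $\varsigma=T^{-3}$.

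**Remark 5.1.** The minimax constant is attainable from discrete data for every $\delta=o(\varphi_T^{-2})$. If $\delta\ge T^{-2}$, the choice $\varsigma=\delta$ satisfies (C1) and (C2). If $\delta<T^{-2}$, first thin the sample to a step in $[T^{-2},2T^{-2}]$.

## 6. Proofs

### 6.1. Lower bound

We use the classical comparison with a Bayes risk. With a Gaussian prior the posterior is exactly Gaussian, so no limit theorem for the likelihood is needed.

Take $\sigma\equiv\sigma_{\min}$. Fix $\nu\in(0,1)$ and $V\in C^2(\mathbb R)$ with $\mathbf 1_{[-1,1]}\le V\le\mathbf 1_{[-1-\nu,1+\nu]}$. For $u\in\mathbb R$, set
$$
V_h(x)=V\Big(\frac{x-x_0}h\Big),\qquad \vartheta_u=(S_0+u\varphi_T^{-1}V_h,\ \sigma).
$$
We have $\Omega_h(V_h)=0$ and $\varphi_Th\to\infty$. Hence, for each $R>0$ and all large $T$, the set $\Theta_\beta$ contains every $\vartheta_u$ with $|u|\le R$. By (2.1), $q_{\vartheta_u}/q_{\vartheta_0}\to1$ uniformly on $\mathbb R$ and in $|u|\le R$.

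Let $\mathbf P_u$ be the law of the path under $\vartheta_u$. Girsanov's theorem gives
$$
\frac{d\mathbf P_u}{d\mathbf P_0}=\exp\Big(uY_T-\frac{u^2}2J_T\Big),\qquad J_T=\frac1{\sigma^2Th}\int_0^TV_h^2(y_t)\,dt, \tag{6.1}
$$
where the statistic $Y_T$ does not depend on $u$. We claim that, for each fixed $u$,
$$
J_T\to J:=\frac{q_{\vartheta_0}(x_0)}{\sigma^2}\int V^2\,dx\le(1+\nu)\,\mathcal I_{\vartheta_0}\qquad\text{in }\mathbf P_u\text{-probability}. \tag{6.2}
$$
Take $n=\lceil T^3\rceil$ and $\Delta=T/n\le T^{-2}$. By Itô's formula, $\mathbf E_u|V_h^2(y_t)-V_h^2(y_s)|=O(h^{-2}\sqrt\Delta)$ for $|t-s|\le\Delta$. So the $L^1$ distance between $J_T$ and the Riemann sum $(\sigma^2nh)^{-1}\sum_{j=1}^nV_h^2(y_{j\Delta})$ is $O(h^{-3}/T)=o(1)$.

Apply Proposition 4.1 with step $\Delta$, $r=2h$ and $\eta=h$, noting that $Th^2\ge T^{1/3}$. With probability tending to one, the Riemann sum is within $2h/\sigma^2$ of $\mathbf m(V_h^2)/(\sigma^2h)$, which tends to $J$. This proves (6.2).

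Now give $u$ the prior $\Pi=\mathcal N(0,b^2)$. By (6.1), the posterior is Gaussian with variance $(J_T+b^{-2})^{-1}$. Its mean absolute deviation about any point is therefore at least $(J_T+b^{-2})^{-1/2}\,\mathbf E|\xi|$.

Given $\widetilde S_T$, let $\widehat u$ be the projection of $\varphi_T(\widetilde S_T-S_0(x_0))$ onto $[-R,R]$. The projection does not increase the error when $|u|\le R$, and $|\widehat u-u|\le2|u|$ otherwise. Thus
$$
\begin{aligned}
\varphi_T\sup_{|u|\le R}\mathcal R_{\vartheta_u}(\widetilde S_T)+2\int_{|u|>R}|u|\,\Pi(du)
&\ge\int\mathbf E_u|\widehat u-u|\,\Pi(du)\\
&\ge\mathbf E|\xi|\int\mathbf E_u(J_T+b^{-2})^{-1/2}\,\Pi(du).
\end{aligned}
$$
The last integral does not depend on $\widetilde S_T$. By (6.2) and bounded convergence, it tends to $(J+b^{-2})^{-1/2}$. Letting $T\to\infty$ and then $R\to\infty$, we find that the left side of (5.1) is at least
$$
\mathbf E|\xi|\,\big(\mathcal I_{\vartheta_0}/(J+b^{-2})\big)^{1/2}.
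$$
Theorem 5.1 follows as $b\to\infty$ and $\nu\to0$. ∎

### 6.2. Upper bound

All estimates in this subsection are for large $T$ and are uniform over $\Theta_\beta$. An event is called *negligible* if its probability is $O(T^{-k})$ for every $k$.

Condition (C2) gives $1\le N_0\delta\le T^{\gamma_0}\delta^{1-\gamma_0}$, so $\delta\ge T^{-p}$ for some $p$. For $n\le N$, the factor $n\delta^{-1/4}$ in Proposition 4.1 is then at most a power of $T$. By (C1),
$$
\delta\le h^2,\qquad \delta N_1\sim T,\qquad \delta H_*\sim\varphi_T^2\sqrt\upsilon .
$$
Proposition 4.1 with $n=N$ and $r=\eta=h$ shows that, for each $f$ with $|f|\le\chi_h$,
$$
\max_{k\le N}|\mathbf D_k(f)|\le Nh^2\quad\text{outside a negligible event.} \tag{6.3}
$$

**Proposition 6.1.** *Assume* (C1) *and $\delta\ge T^{-p}$. There are standard Gaussian variables $\xi_T$ such that*
$$
\mathbf E_\vartheta\,\mathbf 1_\Gamma\Big|S_T^*-S(x_0)-\frac{\sigma(x_0)}{\sqrt{\delta H}}\,\xi_T\Big|=o(\varphi_T^{-1}).
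$$

*Proof.* On $\Gamma$, equations (1.1) and (3.2) give
$$
S_T^*-S(x_0)=B+\Upsilon_1+\Upsilon_2+\frac{\sigma(x_0)}{\sqrt{\delta H}}\,\zeta,
$$
where
$$
B=\sum_jw_j\big(S(y_{t_{j-1}})-S(x_0)\big),\qquad
\Upsilon_1=\sum_j\frac{w_j}\delta\int_{t_{j-1}}^{t_j}\big(S(y_t)-S(y_{t_{j-1}})\big)\,dt,
$$
$$
\Upsilon_2=\sum_j\frac{w_j}\delta\int_{t_{j-1}}^{t_j}\big(\sigma(y_t)-\sigma(x_0)\big)\,dW_t,\qquad
\zeta=\sqrt{\frac H\delta}\,\sum_jw_j(W_{t_j}-W_{t_{j-1}}).
$$

*The bias.* We center $S$ at its stationary average over the window, $\bar S=\mathbf m(S\chi_h)/\mathbf m(\chi_h)$. Since $q(x_0+hz)=q(x_0)+O(h)$ for $|z|\le1$,
$$
|\bar S-S(x_0)|\le C\big(|\Omega_h(S)|+h^2\big)=o(h^\beta).
$$
The function $f=\chi_h(S-\bar S)/(2Mh)$ satisfies $|f|\le\chi_h$ and $\mathbf m(f)=0$. On $\Gamma$,
$$
B=\bar S-S(x_0)+\frac{2Mh}H\Big((1-\varkappa)\mathbf D_{\varpi-2}(f)+\varkappa\mathbf D_{\varpi-1}(f)-\mathbf D_{N_0-2}(f)\Big).
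$$
By (6.3), outside a negligible event the last term is at most $4MNh^3/H_*=O(h^2/\sqrt\upsilon)=o(h^\beta)$ in absolute value. Since always $|B|\le Mh$, we get $\mathbf E_\vartheta\mathbf 1_\Gamma|B|=o(\varphi_T^{-1})$.

*The discretization errors.* The coefficients are uniformly Lipschitz and uniformly bounded on $\Lambda$. By Gronwall's lemma, on $\{w_j\neq0\}$,
$$
\mathbf E_\vartheta\big((y_t-y_{t_{j-1}})^2\,\big|\,\mathcal F_{t_{j-1}}\big)\le C\delta,\qquad t_{j-1}\le t\le t_j .
$$
By (3.2), $\sum w_j\le1$ and $\sum w_j^2\le1/H_*$. Conditioning and the Itô isometry now give
$$
\mathbf E_\vartheta|\Upsilon_1|\le C\sqrt\delta=o(\varphi_T^{-1}),\qquad
\mathbf E_\vartheta\Upsilon_2^2\le\frac{C(h^2+\delta)}{\delta H_*}=o(\varphi_T^{-2}).
$$

*The stochastic term.* We use the standard device of completing a quadratic variation to one (cf. [13, 15]). The variable $\zeta$ is an Itô integral with quadratic variation $\tau=H\sum w_j^2\le1$. Put
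$$
\xi_T=\zeta+\sqrt{1-\tau}\,(W_{T+1}-W_T).
$$
This is the terminal value of a continuous martingale $X$ with $X_0=0$ and $\langle X\rangle_{T+1}=1$. For real $s$, the martingale $\exp(isX+s^2\langle X\rangle/2)$ is bounded, so $\mathbf E_\vartheta e^{is\xi_T}=e^{-s^2/2}$.

On $\Gamma$ we have $1-\tau=\varkappa(1-\varkappa)/H\le1/H_*$. Hence
$$
\mathbf E_\vartheta\mathbf 1_\Gamma\frac{|\xi_T-\zeta|}{\sqrt{\delta H}}\le\frac{\sqrt\delta}{\delta H_*}=o(\varphi_T^{-1}).\qquad∎
$$

*Proof of Theorem 5.2.* Proposition 6.1 yields
$$
\varphi_T\sqrt{\mathcal I_\vartheta}\,\mathcal R_\vartheta(S_T^*)
=\mathbf E_\vartheta\big(\mathbf 1_\Gamma\,\rho\,|\xi_T|\big)+\varphi_T\sqrt{\mathcal I_\vartheta}\,|S(x_0)|\,\mathbf P_\vartheta(\Gamma^c)+o(1), \tag{6.4}
$$
where
$$
\rho^2=\frac T{\delta N_1}\cdot\frac{2q(x_0)}{2\widetilde q-\upsilon}\le\frac C{\sqrt\upsilon}.
$$
By (6.3) with $f=\chi_h$, outside a negligible event,
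$$
Z_N\ge N_1\mathbf m(\chi_h)-2Nh^2\ge hN_1\big(2q(x_0)-\upsilon/2\big), \tag{6.5}
$$
because $\mathbf m(\chi_h)=2hq(x_0)+O(h^2)$ and $h=o(\upsilon)$.

For the pilot estimator,
$$
\widehat q-q(x_0)=\frac{\mathbf D_{N_0-1}(\chi_\varsigma)}{2(N_0-1)\varsigma}+O\Big(\varsigma+\frac1{N_0\varsigma}\Big).
$$
The remainder is $o(\upsilon)$ by (C1) and (C2). Apply Proposition 4.1 with $n=N_0-1$, $r=\varsigma$ and $\eta=\upsilon/4$. By (C2), the first term is at most $\upsilon/8$ in absolute value outside a negligible event. Since $q(x_0)\in[\upsilon^{1/2},\upsilon^{-1/2}]$, outside that event we also have
$$
|\widetilde q-q(x_0)|\le\upsilon/4 . \tag{6.6}
$$

Let $G$ be the event on which (6.5) and (6.6) both hold. On $G$ we have $Z_N\ge H$ and $\rho=1+o(1)$. In particular $G\subset\Gamma$, so the second term in (6.4) tends to zero. Moreover,
$$
\mathbf E_\vartheta\mathbf 1_{G^c}(1+\rho)|\xi_T|\le C\upsilon^{-1/4}\,\mathbf P_\vartheta(G^c)^{1/2}\to0 .
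$$
Hence the first term in (6.4) tends to $\mathbf E|\xi|$. ∎

## 7. Conclusion

Both halves of the efficiency theorem follow from Proposition 4.1. Its constants depend on the model only through the ellipticity bound and the elementary estimates (2.2), so uniformity over the class needs no separate argument. The requirement $T\delta\to0$ of [9] is not needed. The only upper bound on the step comes from the drift discretization error $\Upsilon_1$.

## Appendix

### A.1. Proof of Proposition 4.1

Let $\|\cdot\|$ be the norm of $L^2(q\,dx)$, and let $P_tv(x)=\mathbf E_\vartheta(v(y_t)\mid y_0=x)$. We use the classical description of the semigroup of a regular one-dimensional diffusion (see [11, Chapter 4] and [3]):

- On $L^2(q\,dx)$ one has $P_t=e^{-tA}$, where $A$ is self-adjoint and nonnegative.
- Each $u$ in the domain of $A^{1/2}$ has a locally absolutely continuous version, and $\mathcal E(u):=\|A^{1/2}u\|^2=\frac12\mathbf m(\sigma^2\dot u^2)$.
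- For $t>0$ and bounded Borel $v$, the function $P_tv$ is continuous, and so coincides with that version.

These facts are qualitative and involve no rate of convergence to equilibrium.

*Two inequalities.* Let $v\in L^2(q\,dx)$ and $u=P_{\delta/2}v$. Since $(1+z)e^{-z}\le1$ for $z\ge0$, the spectral theorem gives
$$
\|u\|^2+\delta\,\mathcal E(u)\le\|v\|^2. \tag{A.1}
$$
Next, integrate the identity $u^2(x)-u^2(y)=\int_y^x2u\dot u\,dz$ against $q(y)\,dy$. By (2.2) and the Cauchy–Schwarz inequality, for $x\in\Lambda$,
$$
\big|u^2(x)-\|u\|^2\big|=\Big|\int2u(z)\dot u(z)\big(F(z)-\mathbf 1_{\{z>x\}}\big)\,dz\Big|\le K\|u\|\sqrt{\mathcal E(u)}, \tag{A.2}
$$
where $K$ is uniform over the class. The same bound justifies the use of Fubini's theorem. (The kernel in (A.2) is familiar from invariant density estimation [13].) In particular, (A.1) and (A.2) imply
$$
\sup_\Lambda|P_{\delta/2}v|\le C\delta^{-1/4}\|v\|,\qquad 0<\delta\le1. \tag{A.3}
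$$

*The operator norm.* For $0<s\le1/4$, put $g=e^{sf}-1$. Then
$$
|g|\le2s\chi_r\le\tfrac12,\qquad g\le sf+s^2\chi_r .
$$
Consider the nonnegative self-adjoint operator $Q=P_{\delta/2}\,e^{sf}P_{\delta/2}$ and the number
$$
\lambda=1+\mathbf m(g)+\frac{K^2\,\mathbf m(|g|)^2}{2\delta}\ \ge\ \frac12 .
$$
The function $g$ vanishes outside $\Lambda$. Using (A.2), the inequality $xy\le x^2/(2\delta)+\delta y^2/2$ and (A.1) in turn, we get
$$
\begin{aligned}
\langle v,Qv\rangle=\|u\|^2+\mathbf m(gu^2)
&\le\big(1+\mathbf m(g)\big)\|u\|^2+K\,\mathbf m(|g|)\,\|u\|\sqrt{\mathcal E(u)}\\
&\le\lambda\|u\|^2+\tfrac\delta2\,\mathcal E(u)\ \le\ \lambda\|v\|^2 .
\end{aligned}
$$
Thus $\|Q\|\le\lambda$. Put $d=\min(\delta,r)$. Since $\mathbf m(\chi_r)\le Cr$,
$$
\ln\lambda\le s\,\mathbf m(f)+Cs^2\big(r+r^2/\delta\big)\le s\,\mathbf m(f)+C_1s^2r^2/d,
$$
where we may take $C_1\ge2$.

*The Chernoff bound.* By the Markov property, the identity $P_{\delta/2}1=1$ and (A.3),
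$$
\mathbf E_\vartheta\exp\Big(s\sum_{j=1}^kf(y_{t_j})\Big)=\big(P_{\delta/2}Q^k1\big)(y_0)\le C\delta^{-1/4}\lambda^k .
$$
Hence, for $k\le n$,
$$
\mathbf P_\vartheta\big(\mathbf D_k(f)>\eta nr\big)\le C\delta^{-1/4}\exp\big(-s\eta nr+C_1ns^2r^2/d\big).
$$
The choice $s=\eta d/(2C_1r)\le1/4$ makes the exponent equal to $-\eta^2nd/(4C_1)$. It remains to apply the same bound to $-f$ and to sum over $k\le n$. ∎

### A.2. Proof of Proposition 5.4

Fix $\epsilon\in(0,1)$. By symmetry and (A.3), with $\epsilon$ in place of $\delta$,
$$
\|P_{\epsilon/2}\chi_\varsigma\|=\sup_{\|v\|=1}\mathbf m(\chi_\varsigma P_{\epsilon/2}v)\le C\epsilon^{-1/4}\varsigma .
$$
A second use of (A.3) gives $P_t\chi_\varsigma(y_0)\le C\epsilon^{-1/2}\varsigma$ for all $t\ge\epsilon$. So, for large $T$,
$$
\mathbf P_\vartheta(\widehat q\ne0)\le\mathbf P_\vartheta\Big(\max_{t\le\epsilon}|y_t-y_0|\ge\tfrac12|x_0-y_0|\Big)+C\epsilon^{-1/2}N_0\varsigma\,\mathbf 1_{\{N_0\delta>\epsilon\}} .
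$$
The second term tends to zero as $T\to\infty$, because $N_0\min(\delta,\varsigma)\to0$. The first tends to zero with $\epsilon$. Thus $\widetilde q=\sqrt\upsilon$ with probability tending to one.

Relations (6.4) and (6.5) used only (C1) and $\delta\ge T^{-p}$. If $\widetilde q=\sqrt\upsilon$ and (6.5) holds, then for large $T$ the event $\Gamma$ occurs and $\rho\ge c\upsilon^{-1/4}$. The first term on the right of (6.4) therefore tends to infinity, and the second is nonnegative. ∎
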